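\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dd}{\mathsf d}

\title{Fluctuations of the Nodal Volume of\\ Random Hermite Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a Gaussian random eigenfunction of $-h^2\Delta+|x|^2$ on $\R^d$, $d\ge2$, with eigenvalue $1$. Hanin, Zelditch and Zhou computed the mean of its nodal volume. We determine the variance and prove a Central Limit Theorem as $h\to0$. In any bounded Lipschitz domain meeting the classically forbidden region, the variance is asymptotic to a positive multiple of $h^{(d-3)/2}$. The domain may contain the caustic and the origin. The leading term comes entirely from the forbidden region, where the field is locally the heat flow of a white noise, with a function of the radius as time. Inside the allowed region the variance has order $h^{d-2}$ for $d\geq3$. For $d=2$ it has order $\log(1/h)$, and the constant is Berry's plus an explicit non-local term.
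\end{abstract}

\section{Introduction}

The eigenvalues of the {\bf isotropic harmonic oscillator} on $\R^d$, $d\ge2$, have large multiplicity, so each eigenspace carries a natural Gaussian field. Unlike a random spherical harmonic, this field has two regimes. It oscillates rapidly in a ball, the {\bf allowed region}, and is exponentially small outside, in the {\bf forbidden region}. The sphere between them is the {\bf caustic}. This paper describes the fluctuations of the volume of its nodal set.

\medskip

The main result, Theorem \ref{t:main}, gives the asymptotic variance and a Central Limit Theorem (CLT) for the nodal volume in a bounded domain. In a large ball, almost all of the nodal volume lies in the allowed region, but almost all of the variance comes from the forbidden one. Theorem \ref{t:allowed} describes the smaller fluctuations inside the allowed region.

\medskip

The proofs have three ingredients: (i) estimates for the covariance that are uniform up to and across the caustic, (ii) a Kac--Rice bound for pairs of level sets, which transfers second moments from a limit field, and (iii) a quantitative form of Berry's cancellation in the presence of a potential.

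\medskip

Nodal lines in forbidden regions were studied numerically by Bies and Heller \cite{BH}. Hanin, Zelditch and Zhou found the mean nodal density in the two regions \cite{HZZ1} and at the caustic \cite{HZZ2}. See \cite{BeH} for radial perturbations. To our knowledge, neither the order of the variance nor a limit law was known in this model. Without a potential there is a large second order theory. It includes Berry's logarithmic law \cite{Berry}, its spherical version \cite{Wig}, and the CLTs of \cite{MRW,NPR}.

We borrow three devices from that theory. Strongly correlated pairs of points are controlled by moments of the covariance, as in \cite{ORW,RW}. The second chaos is estimated by Green's identity, as in \cite{NPR}. The $L^2$ distance between two nodal volumes is computed by a mixed Kac--Rice formula, as in \cite{DNPR}.

\medskip

We write $a\lesssim b$ if $a/b$ is bounded uniformly for small $h$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The letters $c,c_d$ denote positive constants that may change from line to line.

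\subsection{Overview and main results}

Let $h=1/(2N+d)$ with $N\to\infty$. The eigenspace of $-h^2\Delta+|x|^2$ for the eigenvalue $1$ has dimension $\asymp h^{1-d}$. It has an orthonormal basis of rescaled Hermite functions $\varphi_{\mathbf n}$, where $\mathbf n\in\mathbb N^d$ and $|\mathbf n|=N$. With independent standard Gaussians $g_{\mathbf n}$, put
\[
\Phi=\sum_{|\mathbf n|=N}g_{\mathbf n}\varphi_{\mathbf n},\qquad
\Pi(x,y)=\E[\Phi(x)\Phi(y)],\qquad
Z(\psi)=\int_{\{\Phi=0\}}\psi\,d\mathcal H^{d-1}.
\]
The allowed region is $\{|x|<1\}$. There we set $p(x)=(1-|x|^2)^{1/2}$. Since $\Phi(-x)=(-1)^N\Phi(x)$, the variable $Z(\psi)$ depends only on $\psi_e(x)=\frac12(\psi(x)+\psi(-x))$.

\begin{theorem}[See \cite{HZZ1}]
The mean density of the nodal set at $x$ is asymptotic to a dimensional constant times $h^{-1}p(x)$ if $0<|x|<1$, and to a dimensional constant times $h^{-1/2}|x|^{-1/2}(|x|^2-1)^{-1/4}$ if $|x|>1$.
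\end{theorem}

This leaves open the size and the law of $Z(\psi)-\E Z(\psi)$. The answer involves the {\bf heat flow of white noise}. Convolve a single white noise on $\R^{d-1}$ with the Gaussian density of covariance $\tau\,\mathrm{Id}$, and let $U_\tau$ be the result, normalized to variance one. Thus
\begin{equation}\label{e:heat}
\E[U_\tau(0)U_{\tau'}(\xi)]=\varrho_\infty(\tau,\tau',|\xi|):=
\Big(\frac{2\sqrt{\tau\tau'}}{\tau+\tau'}\Big)^{\frac{d-1}2}
\exp\Big(-\frac{|\xi|^2}{2(\tau+\tau')}\Big).
\end{equation}
For $\tau\ne\tau'$, the covariance per unit volume of the nodal volumes at these two times is
\[
\mathsf c(\tau,\tau')=\int_{\R^{d-1}}
\Cov\big(\delta(U_\tau(0))|\nabla U_\tau(0)|,\ \delta(U_{\tau'}(\xi))|\nabla U_{\tau'}(\xi)|\big)\,d\xi .
\]
As usual, an expectation containing Dirac masses means the conditional expectation times the density at zero. For $r>1$ put $\tau(r)=(1-r^{-2})^{1/2}$.

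\begin{theorem}[\bf Variance and CLT in a bounded domain]\label{t:main}
Let $d\ge2$, and let $\psi$ be the indicator of a bounded Lipschitz domain $D\subset\R^d$ that meets $\{|x|>1\}$. Then
\[
\Var Z(\psi)\sim V(D)\,h^{\frac{d-3}2},\qquad
\frac{Z(\psi)-\E Z(\psi)}{\sqrt{\Var Z(\psi)}}\xrightarrow{\ law\ }\mathcal N(0,1),
\]
where
\begin{equation}\label{e:V}
V(D)=\lim_{r_0\downarrow1}\,2\int_{S^{d-1}}\int_{r_0}^\infty\!\int_{r_0}^\infty
\psi_e(r\omega)\psi_e(r'\omega)(rr')^{d-2}\,\mathsf c(\tau(r),\tau(r'))\,dr\,dr'\,d\omega
\end{equation}
is finite and strictly positive.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(a)] The constant $V(D)$ depends only on the forbidden part of $D$. In a planar disc of radius greater than $1$ about the origin, the mean is of order $h^{-1}$, while the variance is of order $h^{-1/2}$.
\item[(b)] For $d\geq4$, the reproducing property of $\Pi$ suffices to discard the allowed region. For $d=2,3$ it gives only $O(h^{d-3})$, and the cancellation of the second chaos is needed.
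\end{itemize}
\end{remark}

\subsection{The case of the allowed region}

Theorem \ref{t:main} gives no limit law for a statistic supported inside the caustic. For such statistics we use smooth weights. Put
\[
\Theta(x,y)=1-|x|^2-|y|^2+(x\cdot y)^2 .
\]
In the plane, $\{y:\Theta(x,y)=0\}$ is the ellipse with foci $\pm x$ and semi-major axis $1$. It is the envelope of the classical trajectories of energy $1$ issued from $x$. On it, $y\cdot\nabla_y\Theta=-2p(x)^2\neq0$. We write $\delta(\Theta)\,dy$ for its arc length divided by $|\nabla_y\Theta|$.

\begin{theorem}\label{t:allowed}
Let $\psi\ge0$ be a nonzero smooth function with compact support in $\{0<|x|<1\}$.
\begin{enumerate}
\item If $d\ge3$, there is $\gamma_d>0$, depending only on $d$, such that
\[
\Var Z(\psi)\sim2\gamma_d\,h^{d-2}\int\psi_e^2\,p^{2-d}\,dx .
\]
\item If $d=2$, then $\Var Z(\psi)=W(\psi)\log(1/h)+O(1)$, where
\[
W(\psi)=\frac1{128\pi}\int\psi_e^2\,dx+\frac1{128\pi^2}\iint\psi(x)\psi(y)\,
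\frac{p(x)p(y)}{p(x)^2+p(y)^2}\,\delta(\Theta)\,dy\,dx .
\]
\end{enumerate}
In both cases $(Z(\psi)-\E Z(\psi))/\sqrt{\Var Z(\psi)}$ converges in law to $\mathcal N(0,1)$.
\end{theorem}

\begin{remark}
The first term of $W$ is Berry's constant $1/(256\pi)$, doubled by the symmetry $x\mapsto-x$. The second comes from pairs of conjugate points, so the local scaling limit of the field does not determine $W$.
\end{remark}

\subsection{Plan}

Section \ref{s:est} states the covariance estimates, and Section \ref{s:main} deduces Theorem \ref{t:main} from them. They are proved in Section \ref{s:tech}. Section \ref{s:allowed} proves Theorem \ref{t:allowed}.

\section{Some estimates}\label{s:est}

Let $f(x)=\Phi(x)/\Pi(x,x)^{1/2}$, let $\Lambda(x)$ be the covariance matrix of $\nabla f(x)$, and let $\sigma=(\operatorname{tr}\Lambda)^{1/2}$. On the regions considered below, $\Pi(x,x)>0$ and $\Lambda$ is invertible. Then $J=(f,\Lambda^{-1/2}\nabla f)$ is at each point a standard Gaussian vector in $\R^{d+1}$. Set
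\[
R(x,y)=\E[J(x)J(y)^T],\qquad\varrho(x,y)=\E[f(x)f(y)].
\]
In operator norm, $|\varrho|\le\|R\|\le1$. We also use the notation
\[
A=\tfrac14|x+y|^2,\quad B=\tfrac14|x-y|^2,\quad C=1-A-B,\quad \dd=\min_\pm|x\pm y| .
\]
Note that $\Theta=C^2-4AB$, and that $2C=p(x)^2+p(y)^2$ in the allowed region.

\subsection{The allowed region and the caustic}

Put $\tilde p=(|1-|x|^2|+h^{2/3})^{1/2}$. The local wavelength is $\ell=h/\tilde p$, and the size of the variance is $\Pi_*=h^{1-d}\tilde p^{\,d-2}$. For $|x|<1$ let $\mu=|x|p^3/h$. Let $\eta=\mu^{-1/2}$ if $d=2$ and $\eta=\mu^{-1}$ if $d\ge3$.

\begin{proposition}\label{p:diag}
\begin{enumerate}
\item[(i)] Where $\mu\ge1$, the covariance matrix of $(\Phi,\sqrt d\,h\nabla\Phi/p)$ is $c_dh^{1-d}p^{d-2}(\mathrm{Id}+O(\eta))$.
\item[(ii)] There is $K_0\geq10$ such that, for each fixed $K\geq10$, the covariance matrix of $(\Phi,\ell\nabla\Phi)$ is $\asymp\Pi_*\mathrm{Id}$ on $\{K_0h/2\le|x|\le1+2Kh^{2/3}\}$.
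\item[(iii)] For $0<|x|<1$, the kernel $\varrho(x+hX/p(x),x+hY/p(x))$ converges in $C^\infty_{loc}$ to Berry's kernel, the mean of $e^{ik\cdot(X-Y)}$ over $k\in S^{d-1}$.
\end{enumerate}
\end{proposition}

We call $\mathcal I=\{K_0h\le|x|\le1+Kh^{2/3}\}$ the {\bf inner region}. For $x\in\mathcal I$, the function $\ell$ varies by a bounded factor on the ball $\mathcal B_x$ with center $x$ and radius $\ell(x)$. After rescaling this ball to unit size, the eigenvalue equation has coefficients bounded with all derivatives. Hence every $u$ in the eigenspace satisfies
\begin{equation}\label{e:ell}
\ell(x)^{2j}|\nabla^ju(x)|^2\lesssim_j\frac1{|\mathcal B_x|}\int_{\mathcal B_x}u^2 .
\end{equation}
By (ii), $\sigma\asymp1/\ell$, and $J$ is a bounded linear image of $(\Phi,\ell\nabla\Phi)/\Pi_*^{1/2}$. Applying \eqref{e:ell} in each variable, we see that $\|R(x,y)\|^2$ is bounded by a constant times the mean of $\varrho^2$ over $\mathcal B_x\times\mathcal B_y$.

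\begin{proposition}\label{p:off}
Let $\mathcal K\subset\{0<|x|<1\}$ be compact.
\begin{enumerate}
\item[(i)] On $\mathcal K^2$ one has $\|R\|\lesssim(1+\dd/h)^{-(d-1)/2}+h^{d/2-2/3}$.
\item[(ii)] Let $d=2$. Uniformly in $|x|,|y|<1$, one has $h|\Pi|\lesssim(h/(\dd\sqrt C))^{1/2}$ if $16AB\le C^2$, and $h|\Pi|\lesssim h^{1/3}C^{-1/2}$ otherwise.
\item[(iii)] Let $d=2$. On $\mathcal K^2$ one has
\[
\|R\|\lesssim\beta:=h^{1/2}(\dd+h)^{-1/2}(|\Theta|+h^{2/3})^{-1/4}.
\]
If moreover $\epsilon:=h/\dd+h/|\Theta|^{3/2}\le1$, then
\begin{equation}\label{e:WKB}
R=\mathbf 1_{\Theta>0}\sum_\pm\sqrt{b_\pm}\,\Re\big(e^{i\phi_\pm}n_\pm\otimes n'_\pm\big)+O(\epsilon^{1/2}\beta).
\end{equation}
Here $v_\pm=((C\pm\sqrt\Theta)/(2A))^{1/2}$, $S_\pm=\arctan v_\pm-Av_\pm+B/v_\pm$, the difference $\phi_\pm-S_\pm/h$ is constant, and
\[
b_\pm=\frac{h(v_\pm+v_\pm^{-1})}{\pi\sqrt\Theta},\qquad
n_\pm=\Big(1,\frac{i\sqrt2\,\nabla_xS_\pm}{p(x)}\Big),\qquad
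n'_\pm=\Big(1,\frac{i\sqrt2\,\nabla_yS_\pm}{p(y)}\Big).
\]
One has $|\nabla_xS_\pm|=p(x)$ and $|\nabla_yS_\pm|=p(y)$. Near $\Theta=0$, the difference $S_+-S_-$ is $\Theta^{3/2}$ times a smooth nonvanishing function.
\end{enumerate}
\end{proposition}

\subsection{The forbidden region}

Write $x=\omega\cosh a$ and $y=\omega'\cosh b$, with unit vectors $\omega,\omega'$ at angle $\gamma$. Then $\tau(|x|)=\tanh a$. By parity it suffices to consider $\gamma\le\pi/2$. Given $\alpha\in(0,1]$, a {\bf scaled derivative} is a finite product of the operators $a\partial_a$, $b\partial_b$, and $\sqrt{h\alpha}$ times generators of rotations in $\omega$ or $\omega'$.

\begin{proposition}\label{p:forb}
For every $L\ge4$ there is $M_0$ such that the following holds when $M:=\alpha^3/h\ge M_0$, $a,b\in[\alpha/L,L\alpha]$ and $\gamma\le\pi/2$.
\begin{enumerate}
\item[(i)] The kernel $\varrho$ and each of its scaled derivatives are $O(e^{-c\gamma/\sqrt{h\alpha}})$.
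\item[(ii)] The difference $\varrho(x,y)-\varrho_\infty(\tanh a,\tanh b,\gamma/\sqrt h)$ and each of its scaled derivatives tend to $0$ as $M\to\infty$.
\end{enumerate}
Both statements are uniform in $\alpha,a,b,\omega,\omega'$.
\end{proposition}

By \eqref{e:heat}, the gradient of $U_\tau(\xi)$ in $(\log\tau,\xi)$ has independent components, with variances $(d-1)/8$ and $1/(2\tau)$. After increasing $M_0$, the scaled gradient of $f$ is therefore uniformly nondegenerate. In the original coordinates, the tangential derivatives of $f$ have size $(h\alpha)^{-1/2}$. The radial derivative has size $\alpha^{-2}$, which is smaller by the factor $M^{-1/2}$. In particular $\sigma\asymp(h\alpha)^{-1/2}$.

\section{Proof of Theorem \ref{t:main}}\label{s:main}

\subsection{Preparation}

Near a point $x_0\in\mathcal I$ we use the coordinates $(x-x_0)/\ell(x_0)$. In a shell as in Proposition \ref{p:forb} we use $\log a$ and angles divided by $\sqrt{h\alpha}$. Regard $x\mapsto f(x)$ as a map into the unit sphere of $L^2(\mathbb P)$. By Section \ref{s:est}, in these coordinates it has bounded $C^2$ norm and its differential is bounded below. For the second derivatives in $\mathcal I$, sum \eqref{e:ell} over an orthonormal basis.

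On coordinate balls of a small fixed radius, this map is thus uniformly bi-Lipschitz, with image of diameter at most $1/4$. We call such balls {\bf cells}, and we cover each region by cells with bounded overlap. On a cell, $\sigma$ varies by a bounded factor.

In this subsection $|\psi|\lesssim1$, and $\psi$ is supported in $\mathcal I$ or in one shell. We write $\mathcal U$ for the union of the cells that meet its support.

\begin{lemma}\label{l:cell}
For every $x\in\mathcal U$, every cell $Q$ and every fixed $k$,
\[
\int_Q(1-\varrho^2)^{-3/4}dy\lesssim|Q|,\qquad
\int_Q\frac{\|R\|^k}{\sqrt{1-\varrho^2}}\,dy\lesssim\int_Q\|R\|^k\,dy .
\]
\end{lemma}

\begin{proof}
We have $1-\varrho^2\ge\frac12\min_\pm\|f(y)\pm f(x)\|_2^2$. Let $y_\pm$ minimize $\|f(y)\pm f(x)\|_2$ over $\overline Q$. Then
\[
\|f(y)\pm f(x)\|_2\ge\tfrac12\|f(y)-f(y_\pm)\|_2\gtrsim|y-y_\pm|
\]
in the coordinates of the cell. Since $3/2<d$, the first bound follows.

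The second bound is clear if $|\varrho|\le3/4$ on $Q$. Otherwise $\|R\|\ge|\varrho|\ge1/2$ on all of $Q$, and it follows from the first.
\end{proof}

For $0<\varepsilon\le1$ let $\delta_\varepsilon$ be the uniform density on $[-\varepsilon,\varepsilon]$, and let $\delta_0=\delta$. Put $Z_\varepsilon=\int\psi\,\delta_\varepsilon(f)|\nabla f|\,dx$ and $Z_0=Z=Z(\psi)$. For $z=(z_0,z')\in\R\times\R^d$, let $P^\varepsilon_{q,x}(z)$ be the Taylor term of degree $q$ of
\[
z\longmapsto\E\big[\delta_\varepsilon(f(x)+z_0)\,|\nabla f(x)+\Lambda(x)^{1/2}z'|\big].
\]
It vanishes for odd $q$. With colons denoting Wick ordering, define
\begin{align*}
\kappa_{\varepsilon\varepsilon'}(x,y)&=\Cov\big(\delta_\varepsilon(f(x))|\nabla f(x)|,\ \delta_{\varepsilon'}(f(y))|\nabla f(y)|\big),\\
\kappa^{(q)}_{\varepsilon\varepsilon'}(x,y)&=\Cov\big({:}P^\varepsilon_{q,x}(J(x)){:}\,,\ {:}P^{\varepsilon'}_{q,y}(J(y)){:}\big).
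\end{align*}
We omit $\varepsilon,\varepsilon'$ when they are zero. The notation $X[q]$ stands for the projection on the $q$th Wiener chaos, and $X[\ge k]=\sum_{q\ge k}X[q]$.

\begin{lemma}\label{l:KR}
For $\varepsilon,\varepsilon'\in[0,1]$ and $k\in\{2,4,6\}$,
\begin{equation}\label{e:KR}
\Cov(Z_\varepsilon,Z_{\varepsilon'})=\iint\psi(x)\psi(y)\kappa_{\varepsilon\varepsilon'},\qquad
\Big|\kappa_{\varepsilon\varepsilon'}-\sum_{0<q<k}\kappa^{(q)}_{\varepsilon\varepsilon'}\Big|
\lesssim\frac{\sigma(x)\sigma(y)\|R\|^k}{\sqrt{1-\varrho^2}} .
\end{equation}
Moreover $Z_\varepsilon[q]=\int\psi\,{:}P^\varepsilon_{q,x}(J(x)){:}\,dx$, and
\begin{equation}\label{e:var}
\Var Z[\ge k]\lesssim\int_{\supp\psi}\int_{\mathcal U}\sigma(x)\sigma(y)\|R\|^k\,dy\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Apply the Kac--Rice formula \cite[Chapter 6]{AW} to $(f(x),f(y))$ at a level $(s,s')$, on the open set $\{|\varrho|<1\}$. For each $x$, the set of $y$ with $|\varrho|=1$ has at most two points in each cell. As $d\ge2$, the complement of the open set is null for the product of the two level set measures. Averaging over $s,s'$ and using the coarea formula gives the identity in \eqref{e:KR}.

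Suppose $\|R\|\le1/2$. Expand the density of $(J(x),J(y))$ in powers of $R$. The remainder of order $k$ is bounded by $\|R\|^k$ times a fixed Gaussian function. By the Hermite expansion of this density, the term of degree $q$ contributes $\kappa^{(q)}_{\varepsilon\varepsilon'}$. This gives the inequality in \eqref{e:KR}.

Suppose $\|R\|>1/2$. The density of $(f(x),f(y))$ at $(s,s')$ is $e^{-T/2}/(2\pi\sqrt{1-\varrho^2})$ for some $T\geq0$. By Gaussian regression, the conditional second moments of the two gradients are at most $\sigma(x)^2(1+T)$ and $\sigma(y)^2(1+T)$. So $|\kappa_{\varepsilon\varepsilon'}|\lesssim\sigma(x)\sigma(y)/\sqrt{1-\varrho^2}$ by Cauchy--Schwarz. The subtracted terms are $O(\sigma(x)\sigma(y))$, and the inequality follows again.

By Lemma \ref{l:cell} and dominated convergence, $Z_\varepsilon\to Z$ in $L^2$ for fixed $h$. The formula for $Z_\varepsilon[q]$ is the Hermite expansion when $\varepsilon>0$, and it passes to the limit. Now \eqref{e:var} follows from \eqref{e:KR} and Lemma \ref{l:cell}.
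\end{proof}

\begin{lemma}\label{l:inner}
Let $\supp\psi\subset\mathcal I$.
\begin{enumerate}
\item[(i)] One has $\int_{\mathcal U}\|R(x,y)\|^2\,\Pi_*(y)\,dy\lesssim1$, and
\begin{equation}\label{e:crude}
\Var Z(\psi)\lesssim h^{d-3}\,\sup_{\mathcal U}\tilde p^{\,3-d}\int_{\supp\psi}\tilde p\,dx .
\end{equation}
\item[(ii)] If $\psi$ is smooth and supported where $\mu$ is large, then
\begin{equation}\label{e:second}
\Var Z[2]\lesssim h^{d-3}\Big(\sup_{\supp\psi}\eta p^{3-d}+h^2\|\Delta(\psi p^{1-d})\|_\infty\Big)^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:ell} and Fubini's theorem, every $u$ in the eigenspace satisfies
\begin{equation}\label{e:energy}
\int_{\mathcal U}(u^2+\ell^2|\nabla u|^2)\lesssim\|u\|_2^2 .
\end{equation}
Apply this to the unit vectors $u_i=\E[J_i(x)\Phi(\cdot)]$ to get the first assertion. Then \eqref{e:crude} follows from \eqref{e:var} with $k=2$, because $\sigma/\Pi_*\asymp h^{d-2}\tilde p^{\,3-d}$.

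For (ii), let $G$ be a standard Gaussian vector in $\R^d$. Then
\begin{equation}\label{e:taylor}
e^{-z_0^2/2}\,\frac{\E|G+z'|}{\E|G|}
=1+\Big(\frac{|z'|^2}{2d}-\frac{z_0^2}2\Big)+P(z)+\cdots,\qquad
P(z)=\frac{z_0^4}8-\frac{z_0^2|z'|^2}{4d}-\frac{|z'|^4}{8d(d+2)} .
\end{equation}
By Proposition \ref{p:diag}(i), it follows that $Z[2]=\mathcal Q(\Phi)-\E\mathcal Q(\Phi)$, where $\mathcal Q$ is a quadratic form on the eigenspace with
\[
h^{2-d}\mathcal Q(u)=c_d\int\psi p^{1-d}\big(h^2|\nabla u|^2-p^2u^2\big)
+O\Big(\int|\psi|\,\eta p^{3-d}(u^2+\ell^2|\nabla u|^2)\Big).
\]
The eigenvalue equation gives $h^2|\nabla u|^2-p^2u^2=\frac12h^2\Delta(u^2)$. Green's identity and \eqref{e:energy} therefore bound $h^{2-d}\|\mathcal Q\|_{op}$ by a constant times the bracket in \eqref{e:second}. Finally,
$\Var\mathcal Q(\Phi)=2\|\mathcal Q\|_{HS}^2\lesssim h^{1-d}\|\mathcal Q\|_{op}^2$.
\end{proof}

\begin{lemma}\label{l:clt}
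Suppose that $\mathcal U$ stays bounded and $\sigma\asymp\sigma_h$ on $\mathcal U$. Let $\nu_j=\sup_{x\in\mathcal U}\int_{\mathcal U}\|R\|^jdy$. Let $s_h>0$ satisfy $\sigma_h^4\nu_2^2\nu_4=o(s_h^4)$. Then any finite family of variables $Z[q]/s_h$, $q\ge4$, whose variances converge, converges in law to independent centered Gaussians. The value $q=2$ may be included if also $\sigma_h^4\nu_1^2\nu_2=o(s_h^4)$.
\end{lemma}

\begin{proof}
By \cite{NP,PT}, it suffices that all nontrivial contractions of the kernel of each $Z[q]/s_h$ with itself tend to zero. Let $T_j$ be the operator on $L^2(\mathcal U)$ with kernel $\|R\|^j$. For $1\le j\le q/2$, the squared norms of the contractions of orders $j$ and $q-j$ for $Z[q]$ are bounded by a constant times
\[
\sigma_h^4\operatorname{tr}(T_jT_{q-j}T_jT_{q-j})\le\sigma_h^4\|T_j\|_{HS}^2\|T_{q-j}\|_{op}^2\lesssim\sigma_h^4\,\nu_{2j}\,\nu_{q-j}^2 .
\]
The last step is Schur's test. The $\nu_j$ decrease in $j$, and $\nu_3^2\le\nu_2\nu_4$. So for $q\ge4$ the right side is at most $\sigma_h^4\nu_2^2\nu_4$. For $q=2$ it equals $\sigma_h^4\nu_2\nu_1^2$.
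\end{proof}

\subsection{The proof}

Let $s_h^2=h^{(d-3)/2}$ and take $M_0$ for $L=4$. The shells $\{\alpha\le a<2\alpha\}$, with $\alpha\leq1$ dyadic and $\alpha^3\ge M_0h$, reach down to $|x|=1+Kh^{2/3}$ for some fixed $K$. Use this $K$ to define $\mathcal I$. We split $\psi$ among the ball $\{|x|<K_0h\}$, the region $\mathcal I$, the shells with $\alpha<\alpha_0$, and $\{a\ge\alpha_0\}$. Here $\alpha_0$ is a small fixed dyadic number.

\medskip

{\it Step 1: the origin.} The nodal set is the zero set of a polynomial of degree $N$. By Crofton's formula, its volume in $\{|x|<K_0h\}$ is $O(Nh^{d-1})=O(h^{d-2})=o(s_h)$.

\medskip

{\it Step 2: the inner region.} Let $\psi_{\mathcal I}=\psi\mathbf 1_{\mathcal I}$. We claim that $\Var Z(\psi_{\mathcal I})=o(s_h^2)$.

If $d\ge4$, then \eqref{e:crude} and $\tilde p\ge h^{1/3}$ give $\Var Z(\psi_{\mathcal I})\lesssim h^{2(d-3)/3}=o(s_h^2)$.

If $d=3$, then $s_h=1$. Write $\psi_{\mathcal I}=\psi_1+\psi_2$, where $0\le\psi_1\le1$ is a fixed smooth function with compact support in $\{0<|x|<1\}$, and $\supp\psi_2$ has small measure. By \eqref{e:crude}, $\Var Z(\psi_2)\lesssim|\supp\psi_2|$, with a constant independent of the splitting. For $\psi_1$, the second chaos has variance $O(h^2)$ by \eqref{e:second}. The remaining ones have total variance $O(h)$, by \eqref{e:var} and Proposition \ref{p:off}(i). The claim follows.

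If $d=2$, we let the splitting depend on $h$. Take $0\le\psi_1\le1$ smooth, supported in $\{h^{2/5}\le|x|\le1-h^{2/5}\}$, with $|\nabla^j\psi_1|\lesssim h^{-3j/5}$. Choose it so that $\psi_2=\psi_{\mathcal I}-\psi_1$ is supported within distance $h^{3/5}$ of $\partial D$, or within distance $2h^{2/5}$ of the origin or the caustic. Then $\int_{\supp\psi_2}\tilde p\lesssim h^{3/5}$, so $\Var Z(\psi_2)\lesssim h^{-2/5}$.

On $\supp\psi_1$ we have
\[
\eta p=\big(h/(|x|p)\big)^{1/2}\lesssim h^{3/10},\qquad h^2|\Delta(\psi_1/p)|\lesssim h^{3/5}.
\]
Hence $\Var Z(\psi_1)[2]\lesssim h^{-2/5}$. Next, \eqref{e:var}, the remark after \eqref{e:ell}, and $p(x)p(y)\le C$ give
\[
\Var Z(\psi_1)[\ge4]\lesssim h^{-2}\iint C\,|h\Pi|^4\,dy\,dx .
\]
The integral is over a slight enlargement of $\supp\psi_1$ in each variable, on which $|h\Pi|\lesssim1$. Now use Proposition \ref{p:off}(ii). Where $16AB\le C^2$, the integrand is $\lesssim\min(1,h^2/\dd^2)$, with integral $O(h^2\log(1/h))$. Elsewhere it is $\lesssim h^{2/3}|h\Pi|^2$, and $\iint|h\Pi|^2\le h^2(N+1)\lesssim h$. So $\Var Z(\psi_1)[\ge4]\lesssim h^{-1/3}$. All three bounds are $o(h^{-1/2})$.

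\medskip

{\it Step 3: the shells near the caustic.} The shell $\{\alpha\le a<2\alpha\}$ has thickness $\asymp\alpha^2$. By \eqref{e:var} and Proposition \ref{p:forb}(i), its contribution has variance
\[
\lesssim(h\alpha)^{-1}\alpha^4(h\alpha)^{(d-1)/2}=\alpha^{(d+5)/2}s_h^2 .
\]
Summing standard deviations and using Steps 1 and 2, we obtain
\begin{equation}\label{e:rest}
\limsup_{h\to0}\ s_h^{-2}\Var Z(\psi\mathbf 1_{|x|<\cosh\alpha_0})\lesssim\alpha_0^{(d+5)/2}.
\end{equation}

{\it Step 4: the variance of the main part.} In this step and the next, $Z$ denotes the nodal volume in $D\cap\{a\ge\alpha_0\}$. Apply Proposition \ref{p:forb} with $\alpha=1$ and $L$ large. Fix $x=r\omega$ and write $y=\pm r'\exp_\omega(\sqrt h\,\xi)$, where $|\xi|\le\pi/(2\sqrt h)$.

The joint covariance of $f$ and $\sqrt h\,\nabla f$ at $x$ and $y$ converges. The radial derivatives disappear in the limit, and the tangential ones become $\nabla U_{\tau(r)}(0)/r$ and $\nabla U_{\tau(r')}(\xi)/r'$, up to sign. For $r\ne r'$ the limit of $|\varrho|$ is less than $1$. Therefore $rr'h\,\kappa(x,y)$ converges to the integrand defining $\mathsf c(\tau(r),\tau(r'))$.

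By \eqref{e:KR}, Proposition \ref{p:forb}(i) and the first bound of Lemma \ref{l:cell}, these functions of $(r',\xi)$ are uniformly integrable, with uniformly small tails. Since $\partial D$ is Lebesgue null, we may pass to the limit in \eqref{e:KR}. The change of variables contributes $h^{(d-1)/2}(rr')^{d-1}$. Adding the two signs, we find that $s_h^{-2}\Var Z$ converges to the expression in \eqref{e:V} with $r_0=\cosh\alpha_0$. Call it $V_{\alpha_0}$.

The same argument shows that each $s_h^{-2}\Var Z[q]$ converges. It also applies to $\kappa_{\varepsilon\varepsilon'}-\kappa^{(2)}_{\varepsilon\varepsilon'}$ when $\varepsilon,\varepsilon'\to0$ arbitrarily with $h$, and gives the same limit as for $\varepsilon=\varepsilon'=0$. Expanding the square, we conclude that
\begin{equation}\label{e:eps}
\lim_{\varepsilon\to0}\ \limsup_{h\to0}\ s_h^{-2}\Var\big((Z-Z_\varepsilon)[\ge4]\big)=0 .
\end{equation}

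{\it Step 5: the CLT for the main part.} Here $\sigma_h=h^{-1/2}$ and $\nu_j\lesssim h^{(d-1)/2}$ for all $j\geq1$. So Lemma \ref{l:clt} applies to every finite family of chaoses, including the second.

To control the remaining chaoses, fix $\varepsilon>0$. The functions $z\mapsto\delta_\varepsilon(z_0)|\Lambda(x)^{1/2}z'|/\sigma(x)$ lie in a compact subset of Gaussian $L^2$. Their Hermite tails of order at least $k$ therefore have norms at most $t_k$, where $t_k\to0$. For $k\ge4$, the covariance of two such tails, evaluated at $J(x)$ and $J(y)$, is at most $t_k^2\|R\|^4$ in absolute value. Hence
\begin{equation}\label{e:tail}
\Var Z_\varepsilon[\ge k]\lesssim t_k^2\sigma_h^2\nu_4\lesssim t_k^2s_h^2 .
\end{equation}
With \eqref{e:eps}, this gives $\lim_k\limsup_hs_h^{-2}\Var Z[\ge k]=0$. Thus $(Z-\E Z)/s_h$ converges in law to $\mathcal N(0,V_{\alpha_0})$.

By \eqref{e:rest}, $V_{\alpha_0}$ has a finite limit $V(D)$ as $\alpha_0\to0$. The same estimate carries the variance asymptotics and the Gaussian limit over to $Z(\psi)$.

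\medskip

{\it Step 6: positivity.} By \eqref{e:taylor} in dimension $d-1$, the second chaos of $\delta(U_\tau)|\nabla U_\tau|$ is a constant multiple of
\[
\tau^{-1/2}\Big(\frac{2\tau|\nabla U_\tau|^2}{d-1}-U_\tau^2\Big).
\]
The field $U_\tau$ is obtained from white noise by the Fourier multiplier $c_d\tau^{(d-1)/4}e^{-\tau|k|^2/2}$. We bound $V_{\alpha_0}$ below by the limit of $s_h^{-2}\Var Z[2]$. Plancherel's formula and Fatou's lemma give
\[
V(D)\ge c_d\int_{S^{d-1}}\int_{\R^{d-1}}\Big(\frac{2|k|^2}{d-1}\mathcal L_\omega'(|k|^2)+\mathcal L_\omega(|k|^2)\Big)^2dk\,d\omega,
\]
where
\[
\mathcal L_\omega(s)=\int_1^\infty\psi_e(r\omega)\,r^{d-2}\tau(r)^{(d-2)/2}e^{-s\tau(r)}\,dr .
\]
If $V(D)=0$, then for almost every $\omega$ the function $\mathcal L_\omega$ is a multiple of $s^{-(d-1)/2}$. It is bounded, so it vanishes. This is impossible, because $D\cap\{|x|>1\}$ has positive measure. \qed

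\section{Proof of technical estimates}\label{s:tech}

\subsection{Integral formulas}

Mehler's formula and Cauchy's formula give, for any $T>0$ and $t=T+i\theta$,
\begin{equation}\label{e:mehler}
\Pi(x,y)=\frac1{2\pi}\int_{-\pi}^\pi(2\pi h\sinh t)^{-d/2}e^{\mathcal S(t)/h}\,d\theta,\qquad
\mathcal S(t)=\frac t2-A\tanh\frac t2-B\coth\frac t2 .
\end{equation}
This is also the representation used in \cite{HZZ1,HZZ2}. In the variable $u=\tanh(t/2)$, the integrand is a constant times
\[
u^{-d/2}(1+u)^{N+d-1}(1-u)^{-N-1}e^{-(Au+B/u)/h},
\]
and the contour is a circle around $1$ in $\{\Re u>0\}$. For $A>0$ we open it onto the imaginary axis. This gives $\Pi=2(4\pi h)^{-d/2}I_0$, where, as oscillatory integrals,
\begin{equation}\label{e:I}
I_k=\frac1{2\pi}\int_\R(iv+0)^{k-d/2}(1+v^2)^{d/2-1}e^{iS(v)/h}dv,\qquad S(v)=\arctan v-Av+\frac Bv .
\end{equation}
Differentiating on the closed contour shows that $h\partial_AI_k=-I_{k+1}$ and $h\partial_BI_k=-I_{k-1}$, also at $B=0$. Up to the common factor $2(4\pi h)^{-d/2}$, the covariances at a single point are therefore
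\begin{equation}\label{e:jet}
\E\Phi^2=I_0,\qquad\E[\Phi\,\partial_i\Phi]=-\frac{x_iI_1}h,\qquad
\E[\partial_i\Phi\,\partial_j\Phi]=\frac{x_ix_jI_2}{h^2}+\delta_{ij}\frac{I_{-1}-I_1}{2h}.
\end{equation}

\subsection{Proof of Proposition \ref{p:diag}}

Let $B=0$ and $A=r^2$, with $r=|x|<1$ and $\mu\ge1$. We claim that for each fixed $k\in\mathbb Z$,
\begin{equation}\label{e:Ik}
\Big(\frac h{p^2}\Big)^{\frac d2-1}I_k=\Big(\frac h{p^2}\Big)^k\Big(\frac1{\Gamma(d/2-k)}+O(h/p^3)\Big)+O\big((p/r)^k\mu^{-\frac{d-1}2}\big).
\end{equation}
We have $S'(v)=(p^2-r^2v^2)/(1+v^2)$, with zeros at $\pm v_0$, where $v_0=p/r$. Split \eqref{e:I} smoothly into a piece $|v|\le p/2$ and dyadic pieces $|v|\asymp V\gtrsim p$.

On the first piece, $s=S/p^3$ is a uniformly smooth change of the variable $v/p$, with derivative $1$ at $0$. For $\lambda>0$ one has
\[
\frac1{2\pi}\int(is+0)^{-\vartheta}e^{i\lambda s}ds=\frac{\lambda^{\vartheta-1}}{\Gamma(\vartheta)}.
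\]
Inserting a smooth compactly supported amplitude equal to $1$ at $0$ changes this by $O(\lambda^{\vartheta-2})$. Taking $\lambda=p^3/h$ and $\vartheta=d/2-k$ gives the first term of \eqref{e:Ik}.

On a dyadic piece put $m=V(p^2+r^2V^2)/(1+V^2)$. Then $V^j|S^{(j)}|\lesssim m$ for $j\ge1$. Considering $r\ge1/2$ and $r<1/2$ separately, one sees that
\[
m/h\gtrsim\mu\max(V/v_0,v_0/V).
\]
If $V$ is not comparable to $v_0$, then $V|S'|\asymp m$, and integration by parts gains any power of $h/m$. If $V\asymp v_0$, then $V^2|S''|/h\asymp\mu$, and van der Corput's lemma gains $\mu^{-1/2}$. Since $1+v_0^2=r^{-2}$, the dyadic pieces add up to $O(v_0^{k+1-d/2}r^{2-d}\mu^{-1/2})$. This proves \eqref{e:Ik}. Substituting it in \eqref{e:jet} gives (i).

\medskip

Part (i) gives (ii) wherever $\mu$ is large, and this fixes $K_0$. It remains to treat $r=1+\rho h^{2/3}$ with $\rho$ bounded. Put $v=h^{1/3}w$. On dyadic pieces with $|w|$ large there is no critical point, and integration by parts gains any power of $|w|$. On bounded sets, $S/h\to-w^3/3-2\rho w$ smoothly. Hence, locally uniformly in $\rho$,
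\[
h^{-(k+1-d/2)/3}I_k\longrightarrow\frac1{2\pi i}\int_{\Re u=1}u^{k-d/2}e^{u^3/3-2\rho u}\,du .
\]
By \eqref{e:jet}, the normalized covariance of $(\Phi,h^{2/3}\nabla\Phi)$ converges to that of the value and gradient, at $X_1=\rho$, of a field with kernel
\[
\frac1{2\pi i}\int_{\Re u=1}u^{-d/2}\exp\Big(\frac{u^3}3-(X_1+Y_1)u-\frac{|X-Y|^2}{4u}\Big)du .
\]
This is the Airy kernel of \cite{HZZ2}. Write $X=(X_1,X')$. By the product formula for Airy functions \cite{VS}, the kernel is a positive multiple of
\[
\int_{\R^{d-1}}e^{ik\cdot(X'-Y')}\operatorname{Ai}\big(2^{1/3}(X_1+|k|^2/2)\big)\operatorname{Ai}\big(2^{1/3}(Y_1+|k|^2/2)\big)\,dk .
\]
A real linear relation between the value and the gradient would give $(c_0+ic'\cdot k)\operatorname{Ai}+c_1\operatorname{Ai}'=0$ at $2^{1/3}(\rho+|k|^2/2)$ for all $k$. The imaginary part gives $c'=0$. Since $\operatorname{Ai}'/\operatorname{Ai}$ is not constant, $c_0=c_1=0$. So the limit is nondegenerate, and (ii) follows by compactness in $\rho$.

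\medskip

For (iii), the kernels $\Pi(x+hX,x+hY)/\Pi(x,x)$ are precompact in $C^\infty_{loc}$, by (i) and \eqref{e:ell}. Any limit solves a Helmholtz equation in each variable and is therefore analytic. Its Taylor coefficients are determined by
\[
(h\partial_A)^j(h^2\partial_B)^kI_0=(-1)^{j+k}h^kI_{j-k}.
\]
By \eqref{e:Ik}, the ratio of this to $I_0$ tends to $0$ if $j\ge1$, and to $(-p^2)^k\Gamma(d/2)/\Gamma(d/2+k)$ if $j=0$. So the limit is
\[
\sum_{k\geq0}\frac{\Gamma(d/2)}{k!\,\Gamma(d/2+k)}\Big(-\frac{p^2|X-Y|^2}4\Big)^k,
\]
which is Berry's kernel with wave number $p$. \qed

\subsection{Proof of Proposition \ref{p:off}}

Let $A,B,C>0$ and put $v=e^w$. Then
\[
I_0=\frac1\pi\Re\Big(e^{-i\pi d/4}\int_\R(v+v^{-1})^{d/2-1}e^{iS/h}dw\Big),\qquad
\partial_wS=-\frac q{v(1+v^2)},\quad q=Av^4-Cv^2+B .
\]
Now set $m=(Av^4+Cv^2+B)/(v(1+v^2))$. All $w$-derivatives of $S$ are $O(m)$. The vector $(q,\partial_wq,\partial_w^2q)$ is a fixed invertible linear image of $(Av^4,Cv^2,B)$. Hence
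\[
\max_{1\le j\le3}|\partial_w^jS|\asymp m .
\]
The equations $q=\partial_wq=0$ force $Cv^2=2Av^4=2B$, which is incompatible with $16AB\le C^2$. By homogeneity, when $16AB\le C^2$ the maximum over $j\le2$ is already $\asymp m$.

Decompose the integral smoothly into pieces of small fixed length in $w$. On each piece, van der Corput's lemma gains $(h/m)^{1/3}$, and it gains $(h/m)^{1/2}$ if $16AB\le C^2$. Moreover $m\gtrsim Cv+B/v$ for $v\le1$, and $m\gtrsim Av+C/v$ for $v\ge1$.

\medskip

(ii) For $d=2$ the amplitude is $1$. Summing over the pieces gives $|I_0|\lesssim(h/(\dd\sqrt C))^{1/3}$, with exponent $1/2$ if $16AB\le C^2$. If $16AB>C^2$, then $\dd\gtrsim C$. This proves (ii).

\medskip

(i) By parity assume $B\le A$, so that $A,C\gtrsim1$. We may also assume $\sqrt B\ge h$. Wherever one of the three terms of $q$ dominates the others, $|\partial_wS|\asymp m$ and we can integrate by parts repeatedly.

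If $16AB>C^2$, this applies outside a bounded set of $w$, so $|I_0|\lesssim h^{1/3}$. Otherwise it applies outside bounded neighborhoods of $0$ and of $w_1=\frac12\log(B/C)$. In that case $m\gtrsim\sqrt B\,e^{|w-w_1|}$, and the amplitude is $\lesssim(B^{-1/2}e^{|w-w_1|})^{d/2-1}$. Hence
\[
|I_0|\lesssim B^{-(d-2)/4}(h/\sqrt B)^{1/2}+h^{1/2}.
\]
On the diagonal $I_0\asymp h^{1-d/2}$. So $|\varrho|$ satisfies the bound in (i), and by \eqref{e:ell} so does $\|R\|$.

\medskip

(iii) The operator $h\nabla_x$ multiplies the integrand by $i\nabla_xS$, where
\[
\nabla_xS=-\tfrac v2(x+y)+\tfrac1{2v}(x-y).
\]
The same holds for $y$, and mixed derivatives produce an additional term with a factor $h$. The tails are treated as in (i).

For $\Theta>0$ the critical points are $v_\pm$. At them,
\[
|\partial_w^2S|=\frac{2\sqrt\Theta}{v+v^{-1}},\qquad
|\nabla_xS|^2=Av^2+\frac B{v^2}-\frac{|x|^2-|y|^2}2=p(x)^2,
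\]
and similarly for $y$. When $\Theta$ is bounded away from zero, stationary phase applies with a large parameter $\gtrsim\dd/h$. Together with Proposition \ref{p:diag}(i) it gives \eqref{e:WKB}.

Near $\Theta=0$ we have $A,B,C\asymp1$ and
\[
q=A\big(v^2-C/(2A)\big)^2-\Theta/(4A).
\]
The phase therefore has a fold, with unfolding parameter a smooth nonvanishing multiple of $\Theta$. This gives the assertion on $S_+-S_-$. By \cite[Theorem 7.7.18]{Hor}, each integral is, up to a phase, a combination of $h^{1/3}\operatorname{Ai}$ and $h^{2/3}\operatorname{Ai}'$ at an argument $\asymp-\Theta h^{-2/3}$. The coefficients are smooth and have expansions in powers of $h$. The asymptotics of $\operatorname{Ai}$ give the bound $\beta$. For $\Theta\le-h^{2/3}$ they give rapid decay. For $\Theta\ge h^{2/3}$ they give the two stationary phase terms, with error $O(\beta h/\Theta^{3/2})$. \qed

\subsection{Proof of Proposition \ref{p:forb}}

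Write $r=\cosh a$ and $r'=\cosh b$, and take $T=a+b$ in \eqref{e:mehler}. Let $\mathcal S_0$ be the phase for $\gamma=0$. It corresponds to
\[
A_0=\cosh^2\tfrac T2\cosh^2\tfrac{a-b}2,\qquad B_0=\sinh^2\tfrac T2\sinh^2\tfrac{a-b}2 .
\]
Direct computation gives $\mathcal S_0(T)=E(a)+E(b)$, where $E(a)=\frac a2-\frac14\sinh2a$. The factor $e^{\mathcal S_0(T)/h}$ therefore cancels in $\varrho$. The remaining exponent is $G/h$, where
\[
G(\theta)=F(\theta)-\frac{rr'(1-\cos\gamma)}{\sinh t},\qquad F(\theta)=\mathcal S_0(T+i\theta)-\mathcal S_0(T).
\]
Since $2\sinh^2t\;\mathcal S_0'(t)=(\cosh t-\cosh T)(\cosh t-\cosh(a-b))$, we have
\begin{equation}\label{e:F}
F'(\theta)=-2\sin\tfrac\theta2\;\frac{\sinh(T+\frac{i\theta}2)\sinh(a+\frac{i\theta}2)\sinh(b+\frac{i\theta}2)}{\sinh^2(T+i\theta)} .
\end{equation}

{\it The real part.} With $u_0=\tanh(T/2)$ and $v=\tan(\theta/2)$,
\[
\Re F=-(1-u_0^2)v^2\Big(\frac{A_0u_0}{1+u_0^2v^2}-\frac{B_0}{u_0(u_0^2+v^2)}\Big).
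\]
The ratio of the second fraction to the first is at most
\[
\frac{B_0}{A_0u_0^4}=\frac{\tanh^2((a-b)/2)}{\tanh^2((a+b)/2)}\le1-c .
\]
Hence $\Re F(\theta)\le-c\alpha\theta^2$ on $[-\pi,\pi]$.

Replacing $\gamma=0$ by $\gamma=\pi$ exchanges $A$ and $B$, and $G$ is affine in $\cos\gamma$. It follows that
\[
\Re G(\theta)=\tfrac{1+\cos\gamma}2\Re F(\theta)+\tfrac{1-\cos\gamma}2\Re F(\theta+\pi)\le\tfrac12\Re F(\theta).
\]
Thus the range $|\theta|\ge\pi/4$ contributes $h^{-O(1)}e^{-c\alpha/h}$, also after differentiation. This is negligible, since $\alpha/h\gtrsim\max(h^{-2/3},\gamma/\sqrt{h\alpha})$.

For $|\theta|\le\pi/4$ we have $\Re(1/\sinh t)\asymp\alpha/|t|^2$. Put $\theta=w\sqrt{h/\alpha}$ and $\gamma=\zeta\sqrt{h\alpha}$. For $M\ge1$ we obtain
\[
-\Re G/h\gtrsim H:=w^2+\frac{\zeta^2}{1+w^2/M}\ge\frac{w^2}2+\zeta-1 .
\]

{\it Derivatives.} The fraction in \eqref{e:F} is $O(|t|)$, and each of its scaled derivatives of positive order is $O(\alpha)$. Those of $F/h$ are therefore $O(w^2)$.

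Consider next the angular part of $G/h$. A purely radial scaled derivative of it is $O(\alpha\gamma^2/(h|t|^2))=O(H)$. A scaled derivative with exactly one angular factor is $O(H^{1/2})$, and one with more is $O(1)$. So every scaled derivative of $(\sinh t/\alpha)^{-d/2}e^{G/h}$ is $O(e^{-cH})$. Consequently
\[
\widetilde\Pi(x,y):=\int(\sinh t/\alpha)^{-d/2}e^{G/h}\,dw
\]
and all its scaled derivatives are $O(e^{-c\zeta})$.

\medskip

{\it The limit.} Let $M\to\infty$ with $w$ and $\zeta$ bounded. Then $\theta/\alpha\to0$. Put $\tau=\tanh a$ and $\tau'=\tanh b$, so that $\sinh T=rr'(\tau+\tau')$. By \eqref{e:F},
\[
\frac Gh=-\frac{\sinh a\sinh b}{2\alpha\sinh T}\,w^2-\frac{\alpha\zeta^2}{2(\tau+\tau')}+o(1).
\]
Dominated convergence gives, uniformly in the parameters,
\[
\widetilde\Pi=\sqrt{2\pi}\,\Big(\frac\alpha{rr'(\tau+\tau')}\Big)^{\frac{d-1}2}\frac{\alpha}{\sqrt{\sinh a\sinh b}}\;
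e^{-\gamma^2/(2h(\tau+\tau'))}+o(1).
\]
In particular $\widetilde\Pi(x,x)\asymp1$ for large $M$. Since $\varrho=\widetilde\Pi(x,y)/(\widetilde\Pi(x,x)\widetilde\Pi(y,y))^{1/2}$, this proves (i), and also (ii) without derivatives. The derivatives converge by interpolation with the bounds in (i). \qed

\section{Proof of Theorem \ref{t:allowed}}\label{s:allowed}

Here $\sigma_h=h^{-1}$. Lemma \ref{l:inner} gives $\nu_2\lesssim h^{d-1}$. It also gives $\Var Z[2]=O(h^{d-1})$ for $d\ge3$ and $\Var Z[2]=O(1)$ for $d=2$. So the second chaos is negligible.

Regard the quartic $P$ in \eqref{e:taylor} as a symmetric $4$-linear form. For a unit vector $k$ put $n(k)=(1,i\sqrt d\,k)$. The mean of $P(\Re(e^{i\phi}n))$ over $\phi$ is $\frac38P(n,n,\bar n,\bar n)$. By \eqref{e:taylor} it also equals $\frac3{64}-\frac1{32}-\frac{3d}{64(d+2)}$. Hence
\begin{equation}\label{e:P}
P(n,n,\bar n,\bar n)=-\frac{d-1}{12(d+2)} .
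\end{equation}

\subsection*{The case $d\ge3$}

Let $s_h^2=h^{d-2}$. By Proposition \ref{p:off}(i), $\nu_4\lesssim h^d$, and for $L\geq1$
\[
\int_{\mathcal U\cap\{\dd\ge Lh\}}\|R\|^4dy\lesssim h^d\big(L^{2-d}+h^{d-8/3}\big).
\]
Repeat Step 4 for $\kappa-\kappa^{(2)}$, with $y=\pm(x+hY/p(x))$ and Proposition \ref{p:diag}(iii). This gives the stated variance, with
\[
\gamma_d=\int_{\R^d}\big(\kappa_{\rm B}-\kappa^{(2)}_{\rm B}\big)(0,Y)\,dY ,
\]
where the subscript refers to Berry's field. It also gives \eqref{e:eps} and the convergence of each $s_h^{-2}\Var Z[q]$, $q\ge4$. The bound \eqref{e:tail} holds unchanged, and $\sigma_h^4\nu_2^2\nu_4\lesssim h^{3d-6}=o(s_h^4)$. The CLT follows from Lemma \ref{l:clt} as in Step 5, once we know that $\gamma_d>0$.

Since $\Var Z[\geq4]\geq\Var Z[4]$, we have $\gamma_d\ge\int\kappa^{(4)}_{\rm B}$. Push the measure $P(n(k_1),\dots,n(k_4))^2\,dk_1\cdots dk_4$ on $(S^{d-1})^4$ forward by the map $k_1+\dots+k_4$. Up to a positive constant, $\kappa^{(4)}_{\rm B}$ is the Fourier transform of the resulting positive measure. As $\kappa^{(4)}_{\rm B}$ is integrable, this measure has a continuous density, whose value at $0$ is a positive multiple of $\int\kappa^{(4)}_{\rm B}$.

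Take $k'\ne k$ close to $k$. At $(k,-k,k',-k')$ the sum map vanishes and is a submersion, and $P\neq0$ by \eqref{e:P}. So the density at $0$ is positive, and $\gamma_d>0$.

\subsection*{The case $d=2$}

On $\mathcal K^2$ the sets $\{\dd=0\}$ and $\{\Theta=0\}$ are disjoint, and $\nabla_y\Theta\ne0$ on the latter. Proposition \ref{p:off}(iii) therefore gives $\nu_4\lesssim h^2\log(1/h)$ and $\nu_6\lesssim h^2$. By \eqref{e:var}, $\Var Z[\ge6]=O(1)$. Lemma \ref{l:clt} applies to $Z[4]$ with $s_h^2=\log(1/h)$, because $\sigma_h^4\nu_2^2\nu_4\lesssim\log(1/h)$. Since $W(\psi)>0$, it remains to prove
\begin{equation}\label{e:goal}
\iint\psi(x)\psi(y)\kappa^{(4)}\,dx\,dy=W(\psi)\log(1/h)+O(1).
\end{equation}

The mean nodal density is $p/(2\sqrt2\,h)$, up to a factor $1+O(h^{1/2})$. By Proposition \ref{p:diag}(i) and \eqref{e:taylor},
\[
\kappa^{(4)}=\frac{p(x)p(y)}{8h^2}\;4!\,\langle P,R^{\otimes4}P\rangle+O(h^{-3/2}\|R\|^4).
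\]
The error term has integral $o(1)$. Suppose $R=\Re(z\,n(k)\otimes n(k'))$ with $z\in\mathbb C$. Since \eqref{e:P} equals $-1/48$, the main term is
\begin{equation}\label{e:z}
\frac{p(x)p(y)}{2048\,h^2}\big(|z|^4+\Re(c_1z^3\bar z+c_2z^4)\big)
\end{equation}
for numerical constants $c_1,c_2$.

Decompose smoothly into dyadic shells around $\{\dd=0\}$ and around $\{\Theta=0\}$. By the bound $\beta$, each shell contributes $O(1)$ in absolute value. So do the sets $\{\dd\lesssim h\}$ and $\{|\Theta|\lesssim h^{2/3}\}$, and the set where neither $\dd$ nor $|\Theta|$ is small. Relative errors of size $\epsilon^{1/2}$ sum over the shells to $O(1)$. The same is true of relative errors $\dd^{1/2}$ near $\{\dd=0\}$ and $|\Theta|^{1/2}$ near $\{\Theta=0\}$. In particular, the region $\Theta<0$ contributes $O(1)$.

\medskip

{\it Near $y=x$.} Up to such errors only the term with $v_-$ remains in \eqref{e:WKB}. Thus $z=\sqrt{b_-}\,e^{i\phi_-}$, with
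\[
b_-=\frac{2h}{\pi p(x)|x-y|}\,(1+O(|x-y|)).
\]
The phase has gradient of size $1/h$. One integration by parts in the oscillating terms of \eqref{e:z} gains $h/|x-y|$, so they contribute $O(1)$ in total. The remaining term is $1/(512\pi^2|x-y|^2)$. Its integral over $h\le|x-y|\le c$ is $\log(1/h)/(256\pi)+O(1)$. Adding the equal contribution from $y=-x$ gives
\[
\frac{\log(1/h)}{256\pi}\int\psi(x)\big(\psi(x)+\psi(-x)\big)\,dx+O(1)=\frac{\log(1/h)}{128\pi}\int\psi_e^2\,dx+O(1).
\]

{\it Near $\Theta=0$.} Here $n_+-n_-$ and $n'_+-n'_-$ are $O(\sqrt\Theta)$, so we may take $z=\sqrt{b_+}\,e^{i\phi_+}+\sqrt{b_-}\,e^{i\phi_-}$. At the double root $(v+v^{-1})^2=2/C$, and therefore
\[
b_\pm^2=\frac{2h^2}{\pi^2C\Theta}\,(1+O(\sqrt\Theta)).
\]
Expand \eqref{e:z} in the exponentials $e^{i(j\phi_++j'\phi_-)}$. If $j+j'\ne0$, the phase has gradient $\asymp1/h$. If $j=-j'\ne0$, it has gradient $\asymp\sqrt\Theta/h$. The amplitudes vary on the scale $\Theta$. In both cases one integration by parts gains at least $h/\Theta^{3/2}$, so these terms contribute $O(1)$.

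The term $j=j'=0$ of $|z|^4$ is $b_+^2+4b_+b_-+b_-^2$. Up to the errors above, it contributes to $\kappa^{(4)}$ the quantity
\[
\frac{3\,p(x)p(y)}{512\pi^2\,C\,\Theta}.
\]
Apply the coarea formula. The integral of $d\Theta/\Theta$ from $h^{2/3}$ to a constant is $\frac23\log(1/h)+O(1)$, and $2C=p(x)^2+p(y)^2$. We obtain the second term of $W(\psi)$. This proves \eqref{e:goal} and the theorem. \qed

\end{document}
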